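# A short proof of the law of large numbers for Hayashi-Yoshida-type functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two processes are observed at different times, statistics are often built by summing a function $f$ over all pairs of increments whose observation intervals overlap. Martin and Vetter showed that for Itô semimartingales these sums converge to the sum of $f$ over the common jumps, provided $f$ is continuous and of order $x^2y^2$ near the axes. We give a short pathwise proof. For $f=x^2y^2$ the sum is at most the mass which a product of two realized variance measures puts near the diagonal. The portmanteau theorem bounds this mass, and the common jumps use up the bound. No decomposition of the process and no moment estimate is needed, and the result extends to every semimartingale without a jump at the terminal time. The same tools also shorten the proofs of the accompanying laws of large numbers.

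## 1 Introduction

Much of high-frequency statistics rests on limit theorems for sums of functions of the increments of a semimartingale. If all components are observed together, a complete theory is available in Jacod and Protter (2012). In practice two components $X^{(1)},X^{(2)}$ usually come with their own observation times. Hayashi and Yoshida (2005) dealt with this by pairing an observation interval $I$ of the first component with every observation interval $J$ of the second that meets it. This leads to the sums

$$
\sum_{I\cap J\neq\emptyset} f\big(\Delta_I X^{(1)},\Delta_J X^{(2)}\big). \tag{1.1}
$$

For $f(x,y)=xy$ they estimate the quadratic covariation, also in the presence of jumps (Bibinger and Vetter, 2015). For $f(x,y)=x^2y^2$ they underlie the test for common jumps of Martin and Vetter (2018).

General functions were studied by Martin and Vetter (2019), cited as [MV] below, with the numbering of the preprint of March 2018. Their main law of large numbers, Theorem 3.3 there, allows arbitrary stopping times with vanishing mesh. It says that (1.1) converges to the sum of $f$ over the common jumps if $f$ is continuous and $f(x,y)=O(x^2y^2)$ as $|xy|\to0$.

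Their proof truncates $f$ near the axes and splits $X$ into drift, continuous martingale part, small jumps and large jumps. It treats the products of large jumps directly, takes the other products from the proof of (A.6) in Martin and Vetter (2018), and ends with a threefold limit. We do not know of an earlier proof that avoids this decomposition. The theory is also developed in the monograph of Martin (2019), whose proofs we have not been able to consult.

The aim of this paper is to show that no joint estimate of the two components is needed. The only fact from stochastic analysis in our proof is that realized variance converges to quadratic variation, and it is applied to each component separately.

The ingredients are classical. Viewing squared increments as a weakly convergent sequence of measures is due to Föllmer (1981); see Chiu and Cont (2018) for càdlàg paths. Passing from one dominating function to all functions below it is the device of Scheffé's lemma and of Pratt (1960). Isolating finitely many jumps is standard and also occurs in [MV]. Our contribution is to bound (1.1) by the product of the two measures and to observe that this bound is asymptotically sharp.

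Section 2 fixes the setting and explains the idea. Section 3 states the main theorem and its variants for a wider class of functions. Section 4 treats normalized functionals, and Section 5 mentions what remains open. The proofs are in Section 6. That of the main theorem consists of Section 6.1 and the first proof in Section 6.2.

## 2 Framework and motivation

Fix $T>0$ and a filtered probability space satisfying the usual conditions. For $n\in\mathbb N$ and $l=1,2$, the component $X^{(l)}$ of a bivariate process $X$ is observed at stopping times $0=t^{(l)}_{0,n}\le t^{(l)}_{1,n}\le\dots$ which increase to infinity. The two sequences form the observation scheme $\pi_n$, whose mesh is

$$
h_n=\sup_{i,l}\big(t^{(l)}_{i,n}\wedge T-t^{(l)}_{i-1,n}\wedge T\big).
$$

Let $\mathcal I_n^{(l)}$ be the set of non-empty intervals $(t^{(l)}_{i-1,n},t^{(l)}_{i,n}]$ contained in $(0,T]$. For $I=(s,t]$ we write $|I|=t-s$, $t_I=t$ and $\Delta_IY=Y_t-Y_s$. The overlapping pairs and their increments are

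$$
\mathcal E_n=\{(I,J)\in\mathcal I_n^{(1)}\times\mathcal I_n^{(2)}: I\cap J\ne\emptyset\},\qquad \Delta_eX=(\Delta_IX^{(1)},\Delta_JX^{(2)})\ \text{ for } e=(I,J).
$$

The main theorem needs only the following.

**Condition 2.1.** $X$ is a semimartingale with $\Delta X_T=0$ almost surely, and $h_n\to0$ in probability.

The standing assumption of [MV] is the next one. It implies Condition 2.1, because a Poisson random measure with compensator $ds\otimes\lambda(dz)$ does not charge a fixed time.

**Condition 2.2.** We have $h_n\to0$ in probability, and

$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\delta\,1_{\{\|\delta\|\le1\}}\,d(\mu-\nu)+\int_0^t\!\!\int\delta\,1_{\{\|\delta\|>1\}}\,d\mu .
$$

Here $W$ is a bivariate standard Brownian motion, $\mu$ is a Poisson random measure with compensator $\nu=ds\otimes\lambda(dz)$, and $b$ is adapted and locally bounded. The volatility is

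$$
\sigma=\begin{pmatrix}\sigma^{(1)}&0\\ \rho\sigma^{(2)}&\sqrt{1-\rho^2}\,\sigma^{(2)}\end{pmatrix}
$$

with adapted càdlàg processes $\sigma^{(l)}\ge0$ and $\rho\in[-1,1]$. The predictable function $\delta$ satisfies $\|\delta(t,z)\|\le\Gamma_t\gamma(z)$, where $\Gamma$ is locally bounded and $\gamma$ is deterministic and bounded with $\int(\gamma^2\wedge1)\,d\lambda<\infty$.

The scheme is called *exogenous* if $(\pi_n)_n$ is independent of $(X,b,\sigma,\delta,W,\mu)$.

To see the idea of the proof, let $\epsilon_t$ be the unit mass at $t$ and define the realized variance measures

$$
\alpha_n^{(l)}=\sum_{I\in\mathcal I_n^{(l)}}(\Delta_IX^{(l)})^2\,\epsilon_{t_I},\qquad l=1,2.
$$

The right endpoints of two overlapping intervals differ by at most $h_n$. With $D_h=\{(s,t)\in[0,T]^2:|s-t|\le h\}$ we therefore have

$$
\sum_{(I,J)\in\mathcal E_n}(\Delta_IX^{(1)})^2(\Delta_JX^{(2)})^2\le\big(\alpha_n^{(1)}\otimes\alpha_n^{(2)}\big)(D_{h_n}). \tag{2.1}
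$$

The strip $D_{h_n}$ shrinks to the diagonal. A product measure charges the diagonal only at common atoms of its factors, and in the limit these are the common jumps of $X^{(1)}$ and $X^{(2)}$.

## 3 Non-normalized functionals

For $f:\mathbb R^2\to\mathbb R$ set

$$
V(f,\pi_n)_T=\sum_{e\in\mathcal E_n}f(\Delta_eX),\qquad B^*(f)_T=\sum_{s\le T}f(\Delta X_s)\,1_{\{\Delta X^{(1)}_s\Delta X^{(2)}_s\ne0\}} .
$$

**Theorem 3.1.** *Assume Condition 2.1. Let $f$ be continuous with $f(x,y)=O(x^2y^2)$ as $|xy|\to0$. Then $B^*(f)_T$ converges absolutely almost surely, and*

$$
V(f,\pi_n)_T\overset{\mathbb P}{\longrightarrow}B^*(f)_T. \tag{3.1}
$$

This contains Theorem 3.3 of [MV]. The observation times may depend on $X$, and the two observation frequencies need not be comparable.

If the scheme is restricted, $f$ may decay more slowly near the axes. The next statement contains Theorems 3.6 and 3.10 of [MV]. We use the convention $0^0=1$.

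**Theorem 3.2.** *Let $f$ be continuous with $f(x,y)=o(|x|^{p_1}|y|^{p_2})$ as $|xy|\to0$, where $p_1,p_2\ge0$. Then (3.1) holds in each of the following cases.*

*(a) Condition 2.2 holds, the scheme is exogenous, $p_1+p_2\ge2$, and*

$$
A(\pi_n):=\sum_{(I,J)\in\mathcal E_n}|I|^{\frac{p_1}2\wedge1}|J|^{\frac{p_2}2\wedge1}=O_{\mathbb P}(1).
$$

*(b) Condition 2.1 holds, $p_1+p_2=2$, and the largest number $N_n$ of pairs in $\mathcal E_n$ with the same first or the same second interval is $O_{\mathbb P}(1)$.*

## 4 Normalized functionals

The diagonal bound also controls the variance of the normalized functionals

$$
\overline V(p,f,\pi_n)_T=n^{p/2-1}V(f,\pi_n)_T .
$$

Fix $p_1,p_2\ge0$ and put $p=p_1+p_2$. For $e=(I,J)\in\mathcal E_n$ write $I\cup J=(a_e,t_e]$, and set

$$
w_e=n^{p/2-1}|I|^{p_1/2}|J|^{p_2/2},\qquad r_e=\frac{|I\cap J|}{\sqrt{|I||J|}},\qquad G_n(t)=\sum_{e:\,t_e\le t}w_e .
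$$

Let $m_s(f,r)$ be the integral of $f$ under the centred normal law with variances $(\sigma^{(1)}_s)^2,(\sigma^{(2)}_s)^2$ and covariance $r\rho_s\sigma^{(1)}_s\sigma^{(2)}_s$.

For integers $p_1,p_2$, let $L$ be the set of triples $(k,l,m)$ of even non-negative integers such that $k\le p_1$, $l+m\le p_2$ and $p-k-l-m$ is even. With $c_k$ the $k$-th standard normal moment, define

$$
H^n_{k,m}(t)=n^{p/2-1}\sum_{e:\,t_e\le t}|I\setminus J|^{k/2}|J\setminus I|^{m/2}|I\cap J|^{(p-k-m)/2},
$$

$$
\phi_{k,l,m}=\binom{p_1}{k}\binom{p_2}{l,m}c_kc_lc_mc_{p-k-l-m}\,(\sigma^{(1)})^{p_1}(\sigma^{(2)})^{p_2}(1-\rho^2)^{l/2}\rho^{p_2-l-m},
$$

where $\binom{p_2}{l,m}=p_2!/(l!\,m!\,(p_2-l-m)!)$.

**Theorem 4.1.** *Assume Condition 2.2, that the scheme is exogenous, and that $p<2$ or $X$ is continuous. Suppose that $G_n(t)\to G(t)$ in probability for all $t\le T$, where $G$ is continuous and possibly random. Let $f$ be continuous. Assume either that $f(ux,vy)=u^{p_1}v^{p_2}f(x,y)$ for all $u,v>0$, or that this holds for $u=v$ and the scheme is synchronous. Then*

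$$
\overline V(p,f,\pi_n)_T-\sum_{e\in\mathcal E_n}w_e\,m_{a_e}(f,r_e)\overset{\mathbb P}{\longrightarrow}0. \tag{4.1}
$$

*In particular, $\overline V(p,f,\pi_n)_T$ converges in probability to*

*(a) $\int_0^Tm_s(f,1)\,dG(s)$, if the scheme is synchronous;*

*(b) $\int_0^Tm_s(f,0)\,dG(s)$, if $\rho\equiv0$;*

*(c) $\sum_{(k,l,m)\in L}\int_0^T\phi_{k,l,m}(s)\,dH_{k,m}(s)$, if $f=x^{p_1}y^{p_2}$ with integer exponents and each $H^n_{k,m}$ with $(k,l,m)\in L$ converges pointwise in probability to a continuous function $H_{k,m}$.*

**Remark 4.2.** Parts (a) and (b) are Theorems 4.2 and 4.5 of [MV]. Part (c) is their Theorem 4.6 when $p_1$ and $p_2$ are even, because $G_n$ is then a linear combination of the $H^n_{k,m}$.

If an exponent is odd, the convergence of $G_n$ is an assumption which their statement does not list, although their proof relies on control of $G_n$. It cannot simply be dropped. Take $p_1=1$, $p_2=0$, $T=1$, $X_t=(t,0)$, and the observation times $i/n$ and $j/n^2$. Then $L$ is empty, but $\overline V(1,f,\pi_n)_1=\sqrt n$.

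## 5 Outlook

The proof of Theorem 3.1 is deterministic once the two realized variance measures converge. It therefore applies to any two càdlàg paths without a jump at $T$ which have quadratic variation in Föllmer's sense, each along its own partitions with vanishing mesh. The argument gives no rate, so central limit theorems still require finer information on the scheme. We also leave open whether exogeneity is needed in Theorem 3.2(a).

## 6 Proofs

### 6.1 Preliminaries

We use the following textbook description of the quadratic variation of a real semimartingale $Y$, normalized by $[Y]_0=0$. It satisfies $\Delta[Y]=(\Delta Y)^2$, and for stopping times $0=t_{0,n}\le t_{1,n}\le\dots\uparrow\infty$ whose mesh on $[0,T]$ tends to zero in probability,

$$
\sup_{t\le T}\Big|\sum_i\big(Y_{t_{i,n}\wedge t}-Y_{t_{i-1,n}\wedge t}\big)^2-[Y]_t\Big|\overset{\mathbb P}{\longrightarrow}0. \tag{6.1}
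$$

See Theorem I.4.47 in Jacod and Shiryaev (2003) or Theorem II.22 in Protter (2004). There the mesh vanishes almost surely, and (6.1) follows by passing to subsequences.

**Lemma 6.1.** *Under Condition 2.1, every subsequence has a further subsequence along which, almost surely, $h_n\to0$ and $\alpha_n^{(l)}\to d[X^{(l)}]$ weakly on $[0,T]$ for $l=1,2$.*

*Proof.* Choose the subsequence such that $h_n\to0$ and (6.1) hold almost surely, for both components. For $Y=X^{(l)}$, the sum in (6.1) equals $\alpha_n^{(l)}([0,t])+(Y_t-Y_\tau)^2$, where $\tau\in[t-h_n,t]$ is the last observation time of $Y$ up to $t$. The second term tends to zero if $\Delta Y_t=0$. Hence $\alpha_n^{(l)}([0,t])\to[Y]_t$ at all continuity points of $[Y]$, and these include $T$. ∎

**Lemma 6.2.** *Let $\alpha_n\to\alpha$ and $\beta_n\to\beta$ weakly, for finite measures on $[0,T]$, and let $h_n\to0$. Then*

$$
\limsup_{n\to\infty}\,(\alpha_n\otimes\beta_n)(D_{h_n})\le\sum_{s\le T}\alpha(\{s\})\beta(\{s\})<\infty .
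$$

*Proof.* We have $\alpha_n\otimes\beta_n\to\alpha\otimes\beta$ weakly, since products $\varphi(s)\psi(t)$ of continuous functions span a dense subspace of $C([0,T]^2)$. For $\varepsilon>0$ the set $D_\varepsilon$ is closed and eventually contains $D_{h_n}$. By the portmanteau theorem the upper limit is at most $(\alpha\otimes\beta)(D_\varepsilon)$. As $\varepsilon\downarrow0$ this decreases to $(\alpha\otimes\beta)(D_0)=\int\beta(\{s\})\,\alpha(ds)$. ∎

### 6.2 Proofs for Section 3

**Proof of Theorem 3.1.** It suffices to prove almost sure convergence along the subsequences of Lemma 6.1. Fix an outcome for which the conclusion of that lemma holds and $\Delta X_T=0$. Put $f_0(x,y)=x^2y^2$. By (2.1), Lemma 6.2 and $\Delta[X^{(l)}]=(\Delta X^{(l)})^2$,

$$
\limsup_{n\to\infty}V(f_0,\pi_n)_T\le B^*(f_0)_T<\infty. \tag{6.2}
$$

The path is bounded on $[0,T]$, so all increments $\Delta_eX$ and all jumps lie in one compact square. On this square $|f|\le Kf_0$ for some finite $K$. Indeed, this holds by assumption on $\{|xy|<\eta\}$ for some $\eta>0$, and by boundedness of $f$ on the rest. In particular $B^*(f)_T$ converges absolutely.

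Let $F\subset(0,T)$ be a finite set of common jump times. For large $n$, each $s\in F$ lies in $I\cap J$ for exactly one pair $e_n(s)=(I,J)\in\mathcal E_n$, and different $s$ give different pairs. The left endpoints of $I$ and $J$ are smaller than $s$, the right endpoints are at least $s$, and all four tend to $s$. Thus $\Delta_{e_n(s)}X\to\Delta X_s$.

Applying $|f|\le Kf_0$ to all other pairs gives

$$
\Big|V(f,\pi_n)_T-\sum_{s\in F}f(\Delta_{e_n(s)}X)\Big|\le K\Big(V(f_0,\pi_n)_T-\sum_{s\in F}f_0(\Delta_{e_n(s)}X)\Big).
$$

By (6.2) and continuity,

$$
\limsup_{n\to\infty}\Big|V(f,\pi_n)_T-\sum_{s\in F}f(\Delta X_s)\Big|\le K\Big(B^*(f_0)_T-\sum_{s\in F}f_0(\Delta X_s)\Big).
$$

Let $F$ increase to the countable set of all common jump times in $(0,T)$. The right-hand side tends to zero and the sum on the left tends to $B^*(f)_T$. ∎

The main theorem is now proved. Theorems 3.2(a) and 4.1 need two further standard facts, for which we refer to Sections 4.4.1 and 2.1.5 of Jacod and Protter (2012). From here on, $K$ denotes constants which do not depend on the scheme.

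First, under Condition 2.2, $(X,\sigma)$ coincides on $[0,T]$, with probability arbitrarily close to one, with a *localized* version for which $b$ and $\sigma$ are bounded and $\|\delta\|\le K\gamma$. As $\int\gamma^2d\lambda<\infty$, this version can be written as

$$
X_t=X_0+\int_0^tb'_s\,ds+\int_0^t\sigma_s\,dW_s+M_t,\qquad M_t=\int_0^t\!\!\int\delta\,d(\mu-\nu),
$$

with $b'$ bounded. Second, for $q\ge0$ and $s<t\le T$ it satisfies

$$
\mathbb E\big[\|X_t-X_s\|^q\,\big|\,\mathcal F_s\big]\le K_q(t-s)^{\frac q2\wedge1}. \tag{6.3}
$$

If $X$ is continuous we may take $\delta=0$, and the exponent improves to $q/2$.

**Proof of Theorem 3.2.** Let $g(x,y)=|x|^{p_1}|y|^{p_2}$. Then $B^*(g)_T<\infty$, because $p_1+p_2\ge2$. For $\varepsilon>0$ the function $f_\varepsilon=\operatorname{sgn}(f)(|f|-\varepsilon g)^+$ is continuous and vanishes on $\{|xy|<\eta\}$ for some $\eta>0$. So Theorem 3.1 applies to it. Since $|f-f_\varepsilon|\le\varepsilon g$,

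$$
|V(f,\pi_n)_T-B^*(f)_T|\le o_{\mathbb P}(1)+\varepsilon\big(V(g,\pi_n)_T+B^*(g)_T\big).
$$

It remains to show that $V(g,\pi_n)_T=O_{\mathbb P}(1)$, which we do essentially as in [MV].

In case (b) we have $g\le x^2+y^2$. Hence $V(g,\pi_n)_T\le N_n\sum_l\alpha_n^{(l)}([0,T])$, which is $O_{\mathbb P}(1)$ by (6.1).

In case (a), first let $X$ be localized and let the scheme $\pi$ be deterministic. Given an overlapping pair, cut each of $I$ and $J$ into $I\cap J$ and at most two further intervals. A piece of $I$ and a piece of $J$ are either disjoint or both equal to $I\cap J$. For disjoint pieces, condition at the start of the later one and use (6.3) twice. For the common piece use (6.3) with $q=p_1+p_2\geq2$. This gives

$$
\mathbb E\,g(\Delta_eX)\le K\big(|I|^{\frac{p_1}2\wedge1}|J|^{\frac{p_2}2\wedge1}+|I\cap J|\big).
$$

The sets $I\cap J$ are disjoint, so $\mathbb E\,V(g,\pi)_T\le K(A(\pi)+T)$.

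For the original process, each $\varepsilon>0$ thus admits a $K_\varepsilon$ with

$$
\mathbb P(V(g,\pi)_T>R)\le\varepsilon+K_\varepsilon(A(\pi)+T)/R
$$

for all deterministic $\pi$ and all $R>0$. By independence this bound holds conditionally on $\pi_n$, and $A(\pi_n)=O_{\mathbb P}(1)$ completes the proof. ∎

### 6.3 Proofs for Section 4

Note that $t_e-a_e\le2h_n$. For a function $\phi$ write $\operatorname{osc}_e\phi=\sup_{a_e\le s\le t_e}\|\phi_s-\phi_{a_e}\|$.

**Lemma 6.3.** *Let the schemes be deterministic with $h_n\to0$. Let $v_e\ge0$ be weights such that $\kappa_n=\sum_{e\in\mathcal E_n}v_e\epsilon_{t_e}$ converges weakly to a measure $\kappa$ without atoms. Then for every càdlàg $\phi$ on $[0,T]$,*

$$
\sum_ev_e\operatorname{osc}_e\phi\to0\qquad\text{and}\qquad\sum_ev_e\,\phi_{a_e}\to\int\phi\,d\kappa .
$$

*Proof.* Given $\varepsilon>0$, there is a finite set $P$ such that $\phi$ varies by at most $\varepsilon$ on every interval that avoids $P$. Hence $\operatorname{osc}_e\phi\le\varepsilon$ unless $t_e$ is within $2h_n$ of $P$. By the portmanteau theorem, the $\kappa_n$-mass of this neighbourhood tends to zero. As $\phi$ is bounded, the first claim follows. The second follows from the first and from $\int\phi\,d\kappa_n\to\int\phi\,d\kappa$, which holds because $\phi$ is continuous $\kappa$-almost everywhere. ∎

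**Proof of Theorem 4.1.** Passing to subsequences, we may assume that almost surely $h_n\to0$ and $G_n$ converges at all rational multiples of $T$, and likewise the $H^n_{k,m}$ in (c). By independence and Fubini's theorem we may then take the schemes to be deterministic. Thus $\kappa_n=\sum_ew_e\epsilon_{t_e}$ converges weakly to $dG$, which has no atoms. We may also take $X$ to be localized.

As is usual for power variations (Jacod and Protter, 2012, Section 3.4), we freeze the volatility at the left endpoint. Put

$$
U_e=\Big(\frac{\Delta_IX^{(1)}}{|I|^{1/2}},\frac{\Delta_JX^{(2)}}{|J|^{1/2}}\Big),\qquad Z_e=\Big(\frac{(\sigma_{a_e}\Delta_IW)^{(1)}}{|I|^{1/2}},\frac{(\sigma_{a_e}\Delta_JW)^{(2)}}{|J|^{1/2}}\Big).
$$

Homogeneity gives $\overline V(p,f,\pi_n)_T=\sum_ew_ef(U_e)$ and $|f(u)|\le K(1+\|u\|^p)$.

*Step 1.* The variables $\xi_e=f(Z_e)-m_{a_e}(f,r_e)$ are bounded in $L^2$, are $\mathcal F_{t_e}$-measurable, and satisfy $\mathbb E[\xi_e|\mathcal F_{a_e}]=0$. So $\mathbb E[\xi_e\xi_{e'}]=0$ if $|t_e-t_{e'}|>2h_n$. By Lemma 6.2,

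$$
\mathbb E\Big(\sum_ew_e\xi_e\Big)^2\le K(\kappa_n\otimes\kappa_n)(D_{2h_n})\to0 .
$$

*Step 2.* Split $M$ according to whether $\gamma\le\eta$ or $\gamma>\eta$, for some $\eta>0$. The second part has expected total variation at most $K_\eta|I|$ on an interval $I$. The Itô isometry, applied to the first part and to the Brownian integral, then yields

$$
\mathbb E\|U_e-Z_e\|\le K\big(\mathbb E(\operatorname{osc}_e\sigma)^2\big)^{1/2}+K\Big(\int_{\{\gamma\le\eta\}}\gamma^2d\lambda\Big)^{1/2}+K_\eta h_n^{1/2}.
$$

Multiply by $w_e$ and sum. The first term tends to zero by the Cauchy-Schwarz inequality, Lemma 6.3 and bounded convergence. Letting $n\to\infty$ and then $\eta\to0$ gives $\sum_ew_e\mathbb E\|U_e-Z_e\|\to0$.

Let $q=2$ if $p<2$, and $q=p+1$ otherwise. By (6.3) and its continuous version, $U_e$ and $Z_e$ are bounded in $L^q$. Since $q>p$ and $f$ is uniformly continuous on balls, every $\varepsilon>0$ admits a $K_\varepsilon$ with

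$$
|f(u)-f(z)|\le\varepsilon(1+\|u\|^q+\|z\|^q)+K_\varepsilon\|u-z\| .
$$

Hence $\sum_ew_e\mathbb E|f(U_e)-f(Z_e)|\to0$. Together with Step 1 this proves (4.1).

*Step 3.* In case (a) we have $r_e=1$, and in case (b) $m_s(f,r)$ does not depend on $r$. Both claims follow from Lemma 6.3, applied to the càdlàg functions $s\mapsto m_s(f,1)$ and $s\mapsto m_s(f,0)$.

In case (c) we use the expansion from [MV]. Given $\mathcal F_{a_e}$, the vector $(|I|^{1/2}Z_e^{(1)},|J|^{1/2}Z_e^{(2)})$ has the law of

$$
\Big(\sigma^{(1)}\big(|I\setminus J|^{1/2}\zeta_1+|I\cap J|^{1/2}\zeta_2\big),\ \sigma^{(2)}\big(|I\cap J|^{1/2}(\rho\zeta_2+\sqrt{1-\rho^2}\,\zeta_3)+|J\setminus I|^{1/2}\zeta_4\big)\Big),
$$

where the coefficients are taken at $a_e$ and $\zeta_1,\dots,\zeta_4$ are independent standard normal. By the multinomial theorem,

$$
w_e\,m_{a_e}(f,r_e)=\sum_{(k,l,m)\in L}\phi_{k,l,m}(a_e)\,v_e^{k,m},
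$$

where $v_e^{k,m}$ is the contribution of $e$ to $H^n_{k,m}(T)$. Apply Lemma 6.3 to each of these finitely many terms. ∎

## References

Bibinger, M. and M. Vetter (2015). Estimating the quadratic covariation of an asynchronously observed semimartingale with jumps. *Ann. Inst. Statist. Math.* 67, 707–743.

Chiu, H. and R. Cont (2018). On pathwise quadratic variation for càdlàg functions. *Electron. Commun. Probab.* 23, no. 85.

Föllmer, H. (1981). Calcul d'Itô sans probabilités. *Séminaire de Probabilités XV*, Lecture Notes in Math. 850, 143–150.

Hayashi, T. and N. Yoshida (2005). On covariance estimation of non-synchronously observed diffusion processes. *Bernoulli* 11, 359–379.

Jacod, J. and P. Protter (2012). *Discretization of Processes*. Springer.

Jacod, J. and A. N. Shiryaev (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

Martin, O. (2019). *High-Frequency Statistics with Asynchronous and Irregular Data*. Springer.

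Martin, O. and M. Vetter (2018). Testing for simultaneous jumps in case of asynchronous observations. *Bernoulli* 24, 3522–3567. arXiv:1606.07246.

Martin, O. and M. Vetter (2019). Laws of large numbers for Hayashi-Yoshida-type functionals. *Finance Stoch.* 23, 451–500. arXiv:1803.05653.

Pratt, J. W. (1960). On interchanging limits and integrals. *Ann. Math. Statist.* 31, 74–77.

Protter, P. (2004). *Stochastic Integration and Differential Equations*, 2nd ed. Springer.
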